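\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\omu}{\overline{\mu}}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\wq}{\mathrm{w}_q}
\newcommand{\co}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Optimal indeterminacy of Milnor invariants of welded links}
\author{Claude}
\date{Autonomous unpublished manuscript}

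\begin{abstract}
The Milnor numbers of a welded link are known to be well-defined modulo Milnor's indeterminacy.
We determine the optimal indeterminacy for every welded link and every sequence, and more generally for every polynomial in Milnor numbers.
The resulting residue classes refine the $\omu$-invariants, even for classical links, and they classify welded links up to $\wq$-concordance.
In contrast, the set of values of a single Milnor number of a $2$-component welded link can be non-recursive.
\end{abstract}

\maketitle

\section{Introduction}
In~\cite{M54,M57}, Milnor associated an integer $\mu(I)$ with an $n$-component classical link and a sequence $I$ of indices in $\{1,\ldots,n\}$.
This integer depends on a choice of meridians and of words for the longitudes.
He removed the dependence by reducing it modulo $\Delta(I)$, the greatest common divisor of the numbers $\mu(I')$ for all cyclic permutations $I'$ of proper subsequences of $I$.
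The residue class is the invariant $\omu(I)$.

Welded links, which go back to Fenn, Rim\'anyi and Rourke~\cite{FRR}, are a diagrammatic extension of classical links.
Kotorii~\cite{Ko} extended $\omu(I)$ to them for non-repeated sequences, and Chrisman~\cite{C} did so for all sequences.
In~\cite[Theorem~5.2]{MWY}, Miyazawa, Wada and Yasuhara proved combinatorially that the Milnor number $\mu_{(D,\p)}(I)$ of a diagram $D$ with base points $\p$ is a welded link invariant modulo $\Delta(I)$.
All of these works keep Milnor's indeterminacy.
Dye and Kauffman~\cite{DK} had proposed a smaller one, but their residue class is not well-defined~\cite{Ko,MWY}.
The aim of this paper is to find out exactly how much indeterminacy is needed.

For classical links, there are several refinements of $\omu$-invariants.
Levine~\cite{L} described the indeterminacy for non-repeated sequences by automorphisms of the reduced link group, and classified $4$-component links up to link-homotopy.
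Habegger and Lin~\cite{HL} treated any number of components by a group action on string links.
Davis, Nagel, Orson and Powell~\cite{DNOP} found the joint indeterminacy of the triple linking numbers.
Cochran~\cite{Coc} and Davis and Park~\cite{DP} lifted $\omu(1\ldots122)$ and $\omu(1\ldots123)$ when suitable linking numbers vanish.
Refinements with values in groups or Hopf algebras are given in~\cite{KN,FGKSW}.
For welded links, Audoux and Meilhan~\cite{AM} and Colombari~\cite{Col} gave classifications up to self-crossing virtualization and up to $\wq$-concordance, respectively.
Their invariants are isomorphism classes of peripheral systems rather than numbers.

We define an integer $\delta_L(I)$ by a finite formula computed from one diagram of a welded link~$L$.
Our main result, Theorem~\ref{th-optimal}, states that for every $L$, every $I$ and every integer $d$,
\[
\mu_{(D,\p)}(I)\bmod d\ \text{ is independent of }(D,\p)
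\quad\Longleftrightarrow\quad d\ \text{ divides }\ \delta_L(I).
\]
The same theorem gives the optimal indeterminacy of any integer polynomial in Milnor numbers.
For a class of sequences which includes all non-repeated ones, we evaluate $\delta_L(I)$ as the greatest common divisor of an explicit list of Milnor numbers and differences of Milnor numbers (Theorem~\ref{th-simple}).
For instance,
\[
\delta_L(123)=\gcd(\mu(12),\mu(21),\mu(13),\mu(23)).
\]
Milnor's indeterminacy turns out to be optimal for non-repeated sequences of classical links.
If either restriction is dropped, then it can happen that $\Delta(I)=1$ and $\delta_L(I)=0$.
We also show that no formula linear in the Milnor numbers is valid for all sequences (Proposition~\ref{prop-nonlinear}).

With the optimal indeterminacy, no information is lost.
The residue classes of the polynomials of degree at most $2^{q-3}$ in Milnor numbers of length at most $q$ determine which collections of Milnor numbers occur for $L$ (Theorem~\ref{th-complete}).
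Hence they give a numerical and effective classification of welded links up to $\wq$-concordance.
On the other hand, the exact set of values of one Milnor number is not computable in general, because it can be the image of any integer polynomial (Theorem~\ref{th-values}).

\section{Preliminaries}\label{sec-prelim}
All links are ordered and oriented, and have $n$ components.
A {\em based diagram} $(D,\p)$ is a virtual link diagram $D$ with a point $p_i$ on the $i$th component for each $i$, away from the crossings.
We work with its Gauss diagram, where a classical crossing is a signed arrow with tail on the over-strand and head on the under-strand.
Every Gauss diagram determines a welded link.
This link does not change under an {\em R2 move}, which deletes two arrows of opposite signs with adjacent heads and adjacent tails; see~\cite{GPV}.

The heads and the base point cut the $i$th component into {\em arcs} $a_{i1},\ldots,a_{im_i+1}$, numbered from $p_i$.
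We write $a_i=a_{i1}$ for the first arc and $b_i=a_{im_i+1}$ for the last one.
If the $j$th head belongs to an arrow of sign $\e_{ij}$ with tail on the arc $u_{ij}$, we say that it {\em reads} $u_{ij}^{\e_{ij}}$.
In the free group $\overline{A}$ on the arcs, put
\[
v_{ij}=u_{i1}^{\e_{i1}}\cdots u_{ij}^{\e_{ij}}\quad(0\leq j\leq m_i),
\qquad l_i=a_i^{-w_i}v_{im_i},
\]
where $w_i$ is the sum of the signs of the arrows with both ends on the $i$th component.

For a group $H$, let $H=H_1\supset H_2\supset\cdots$ be its lower central series.
We put $[x,y]=xyx^{-1}y^{-1}$, and fix an integer $q\geq2$.

\begin{lemma}\label{lem-coloring}
Let $H$ be a group with $H_q=1$, and let $x_1,\ldots,x_n\in H$.
There is a unique homomorphism $c:\overline{A}\to H$ such that $c(a_{ij+1})=c(v_{ij})^{-1}x_ic(v_{ij})$ for all $i$ and $0\leq j\leq m_i$.
\end{lemma}

\begin{proof}
The right-hand sides define a self-map of $\mathrm{Hom}(\overline{A},H)$.
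If two homomorphisms agree modulo $H_k$, then their images agree modulo $H_{k+1}$.
So the $(q-1)$st iterate is constant, and there is exactly one fixed point.
\end{proof}

We call $c$ the {\em coloring} with initial colors $x_1,\ldots,x_n$.
Let $A$ be the free group on $\alpha_1,\ldots,\alpha_n$, and put $Q=A/A_q$.
The coloring $\eta:\overline{A}\to Q$ with initial colors $\alpha_1,\ldots,\alpha_n$ is the map $\eta_q$ of~\cite{MWY}, taken modulo $A_q$.
We put
\[
\lambda(D,\p)=(\eta(l_1),\ldots,\eta(l_n))\in Q^n.
\]

The Magnus expansion $E(\alpha_i)=1+X_i$ embeds $Q$ in the ring of integer power series in non-commuting variables $X_1,\ldots,X_n$, modulo terms of degree $\geq q$.
If $x\in Q_k$, then $E(x)-1$ has no terms of degree $<k$; see~\cite[Chapter~5]{MKS}.
For a sequence $K=k_1\ldots k_t$ of length $|K|=t<q$, we denote by $\co{K}{f}$ the coefficient of $X_{k_1}\cdots X_{k_t}$ in a series $f$.
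For $x\in Q$ we put $\co{K}{x}=\co{K}{E(x)}$.
Writing $k^e$ for the {\em constant} sequence $k\ldots k$ of length $e$, we have
\begin{equation}\label{eq-basic}
\co{k^e}{x}=\binom{\co{k}{x}}{e},\qquad
E([x,y])-1=\bigl(E(x)E(y)-E(y)E(x)\bigr)E(yx)^{-1}.
\end{equation}
A {\em factor} of a sequence is a nonempty subsequence of consecutive entries, and a {\em run} is a maximal block of consecutive equal entries.

\begin{definition}
For $\lambda\in Q^n$ and a sequence $Ji$ with $1\leq|J|<q$, we put $\mu_\lambda(Ji)=\co{J}{\lambda_i}$.
For $\lambda=\lambda(D,\p)$, this is the {\em Milnor number} $\mu_{(D,\p)}(Ji)$.
\end{definition}

By the uniqueness of colorings, Milnor numbers do not depend on $q$.

For $\lambda\in Q^n$, put $r_j(\lambda)=\alpha_j^{-1}\lambda_j^{-1}\alpha_j\lambda_j$, and let $N(\lambda)\subset Q_2$ be the normal closure of $r_1(\lambda),\ldots,r_n(\lambda)$.
Note that
\begin{equation}\label{eq-relator}
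E(r_j(\lambda))-1=E(\lambda_j\alpha_j)^{-1}\bigl(X_jE(\lambda_j)-E(\lambda_j)X_j\bigr),
\end{equation}
and that $r_j(\lambda)=\eta(a_j^{-1}b_j)$ if $\lambda=\lambda(D,\p)$.

The group $G$ of $D$ is the quotient of $\overline{A}$ by the relations $a_{ij+1}=v_{ij}^{-1}a_iv_{ij}$ and $a_i=b_i$.
The {\em $q$-nilpotent peripheral system} is the group $G/G_q$ with the $n$ pairs $(a_i,l_i)$.
Two such systems are {\em equivalent} if some isomorphism of the groups sends, for each $i$, the $i$th pair to a simultaneous conjugate of the $i$th pair.
The equivalence class is an invariant of welded links, and of their concordance classes (see~\cite{C,AMY}).
The relation generated by welded concordance and surgery along w-trees of degree at least $q$ is called {\em $\wq$-concordance}.
We use it only through the following result.

\begin{theorem}[{\cite[Theorem~2]{Col}}]\label{th-Col}
Two welded links are $\wq$-concordant if and only if their $q$-nilpotent peripheral systems are equivalent.
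\end{theorem}

The next lemma is the Chen--Milnor presentation~\cite{M57,C}.

\begin{lemma}\label{lem-presentation}
Let $\lambda=\lambda(D,\p)$.
The homomorphism $\pi:Q\to G/G_q$ with $\pi(\alpha_i)=a_i$ is surjective, sends $\lambda_i$ to $l_i$, and has kernel $N(\lambda)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-coloring}, $\pi\circ\eta$ is the projection $\overline{A}\to G/G_q$.
So $\pi$ is surjective, $\pi(\lambda_i)=l_i$ and $\pi(N(\lambda))=1$.
The map $G/G_q\to Q/N(\lambda)$ induced by $\eta$ is a left inverse of the map induced by $\pi$.
\end{proof}

We will use two families of examples.
Let $x_1,\ldots,x_n$ be words in $\alpha_1^{\pm1},\ldots,\alpha_n^{\pm1}$ with $\co{i}{x_i}=0$.
Take a Gauss diagram with all tails on first arcs, whose heads on the $i$th component read $x_i$ with $a_j$ in place of $\alpha_j$.
It has $\lambda(D,\p)=(x_1,\ldots,x_n)$, and we denote its welded link by $L(x_1,\ldots,x_n)$.

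Next let $x$ be a word in $\alpha_1^{\pm1},\ldots,\alpha_{n-1}^{\pm1}$.
Draw $n-1$ circles bounding disjoint disks in the plane.
Add an $n$th component which passes under them as $x$ prescribes, and over them otherwise.
This gives a classical link $L^{\mathrm{cl}}(x)$ with $\lambda(D,\p)\equiv(1,\ldots,1,x)$ modulo the normal closure of $\alpha_n$.

\section{Longitudes and welded isotopy}\label{sec-longitudes}
For a welded link $L$, let $\M_q(L)\subset Q^n$ be the set of $\lambda(D,\p)$ for all based diagrams of $L$.
In this section we describe this set by two operations on $Q^n$.

For $g=(g_1,\ldots,g_n)\in Q^n$, define $\phi_g:Q\to Q$ by $\phi_g(\alpha_j)=g_j^{-1}\alpha_jg_j$.
It induces the identity on each $Q_k/Q_{k+1}$, so it is an automorphism.
A {\em relator word} is a formal product, possibly empty, of expressions $h^{-1}r_j^eh$ with $h\in Q$ and $e\in\Z$.
It is evaluated at $\lambda$ by substituting $r_j(\lambda)$ for the symbol $r_j$, and the values of all relator words make up $N(\lambda)$.
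For $g\in Q^n$ and an $n$-tuple $\rho$ of relator words, we put
\[
C_g\lambda=\bigl(g_i\phi_g(\lambda_i)g_i^{-1}\bigr)_{i},\qquad
R_\rho\lambda=\bigl(\lambda_i\,\rho_i(\lambda)\bigr)_{i}.
\]

\begin{theorem}\label{th-orbit}
Let $L$ and $L'$ be welded links.
\begin{enumerate}
\item For any $\lambda\in\M_q(L)$, the set $\M_q(L)$ consists exactly of the tuples $C_gR_\rho\lambda$.
\item $\M_q(L)=\M_q(L')$ if and only if the $q$-nilpotent peripheral systems of $L$ and $L'$ are equivalent.
\end{enumerate}
\end{theorem}

These operations go back to Milnor's invariance proof~\cite{M57}; see also~\cite{L} and~\cite[Section~4]{MWY}.
Their counterparts on diagrams are used in~\cite{AM,Col} up to self-crossing virtualization and up to $\wq$-concordance.
We need to realize all of them without changing the welded link.

\begin{lemma}\label{lem-N}
We have $N(C_g\lambda)=\phi_g(N(\lambda))$ and $N(R_\rho\lambda)=N(\lambda)$.
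\end{lemma}

\begin{proof}
The first equality follows from $r_j(C_g\lambda)=g_j\phi_g(r_j(\lambda))g_j^{-1}$.
Put $N=N(\lambda)$ and $N'=N(R_\rho\lambda)$.
Since $\rho_j(\lambda)$ is central modulo $[Q,N]$, we have $r_j(R_\rho\lambda)\equiv r_j(\lambda)\pmod{[Q,N]}$.
Hence $N=N'[Q,N]$.
Iterating this equality gives $N=N'$, because $Q$ is nilpotent.
\end{proof}

\begin{proposition}\label{prop-realize}
Each $C_g$ and each $R_\rho$ maps $\M_q(L)$ onto itself.
\end{proposition}

\begin{proof}
Let $(D,\p)$ be a based diagram of $L$, with coloring $\eta$ and $\lambda=\lambda(D,\p)$.

We first realize $C_g\lambda$.
Color $(D,\p)$ by $\phi_g\circ\eta$.
The colors of $a_1,\ldots,a_n$ generate $Q$, so there is a word $W_i$ in these arcs whose color is $g_i$.
Insert heads reading $W_i^{-1}$ just before $p_i$ and heads reading $W_i$ just after $p_i$, giving adjacent tails to corresponding letters.
If we forget the base points, the new arrows cancel by R2 moves.
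So we have a based diagram of $L$, with the same $w_i$.
Give the color $\alpha_i$ to the new first arc.
After the heads reading $W_i$ it becomes $g_i^{-1}\alpha_ig_i$, which is the color of the old first arc.
Thus $\phi_g\circ\eta$ extends to the coloring of the new diagram with initial colors $\alpha_1,\ldots,\alpha_n$.
The new $i$th longitude has color
\[
\alpha_i^{-w_i}g_i\,\phi_g(\eta(v_{im_i}))\,g_i^{-1}=g_i\phi_g(\lambda_i)g_i^{-1}.
\]

Next we realize $\nu=R_\rho\lambda$.
By Lemma~\ref{lem-N}, $\lambda_i^{-1}\nu_i$ is a product of elements $h^{-1}r_j(\nu)^{\pm1}h$.
For each of them in turn, append to the end of the $i$th component heads reading
\[
h^{-1}(a_j^{-1}b_j)^{\pm1}h.
\]
Here $h$ is written as a word in the first arcs, and $b_j$ is the last arc of the {\em new} diagram.
We place the tails of the two middle letters on the two sides of $p_j$, so that all such pairs are nested around $p_j$ with no other endpoints among them.
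Corresponding letters of $h^{-1}$ and $h$ get adjacent tails.
If we forget the base points, the middle pairs cancel by R2 moves, innermost first, and then the other new arrows cancel.
So we again have a based diagram of $L$, with the same $w_i$.

Keep the colors $\eta$ on the old part of the diagram.
Extend them across the new heads, using the value $\nu_j^{-1}\alpha_j\nu_j$ for each letter $b_j$.
The $i$th longitude then has value $\lambda_i(\lambda_i^{-1}\nu_i)=\nu_i$, so the last arc $b_i$ does receive the color $\nu_i^{-1}\alpha_i\nu_i$.
Hence we have a coloring, and $\nu\in\M_q(L)$ by Lemma~\ref{lem-coloring}.

It remains to show surjectivity.
The inverse of $C_g$ is $C_{g'}$ with $g'_i=\phi_g^{-1}(g_i^{-1})$.
Given $\nu\in\M_q(L)$, the map $\lambda\mapsto(\nu_i\rho_i(\lambda)^{-1})_i$ sends tuples congruent modulo $Q_k$ to tuples congruent modulo $Q_{k+1}$.
So it has a fixed point $\lambda$, and $R_\rho\lambda=\nu$.
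By Lemma~\ref{lem-N} we have $\lambda_i\in\nu_iN(\nu)$ for all $i$.
Hence $\lambda=R_{\rho'}\nu$ for some $\rho'$, and $\lambda\in\M_q(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-orbit}]
Suppose that the peripheral systems are equivalent, and let $\lambda\in\M_q(L)$ and $\lambda'\in\M_q(L')$.
Identify the two groups by an equivalence, and let $\pi$ and $\pi'$ be the maps of Lemma~\ref{lem-presentation}.
Since $\pi'$ is surjective, there is $g\in Q^n$ with
\[
\pi(\alpha_i)=\pi'(g_i^{-1}\alpha_ig_i),\qquad \pi(\lambda_i)=\pi'(g_i^{-1}\lambda'_ig_i).
\]
Then $\pi=\pi'\circ\phi_g$, and so $\phi_g^{-1}(g_i^{-1}\lambda'_ig_i)\in\lambda_i\ker\pi=\lambda_iN(\lambda)$.
This means that $\lambda'=C_gR_\rho\lambda$ for some $\rho$.
Together with Proposition~\ref{prop-realize}, this proves (1), by taking $L'=L$, and the ``if'' part of (2).
The converse follows from Lemma~\ref{lem-presentation}.
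\end{proof}

\begin{remark}
The last argument applies to any choice of meridians and of words $\lambda'_i$ for the corresponding longitudes.
So for a classical link $L$, the set $\M_q(L)$, which is defined using virtual diagrams, is exactly the set of choices allowed in Milnor's original definition.
\end{remark}

Let $V_L(I)$ be the set of values of $\mu_{(D,\p)}(I)$ on all based diagrams of $L$.
We have $g_i\phi_g(x)g_i^{-1}=\phi_{g'}(x)$, where $g'_j=g_jg_i^{-1}$.
Hence, for any $\lambda\in\M_q(L)$,
\begin{equation}\label{eq-values}
V_L(Ji)=\bigl\{\co{J}{\phi_g(\lambda_i\sigma)}\ \big|\ \sigma\in N(\lambda),\ g\in Q^n,\ g_i=1\bigr\}.
\end{equation}

\section{The optimal indeterminacy}\label{sec-optimal}
Take a variable $\xi_I$ of {\em weight} $|I|-1$ for each sequence $I$ with $2\leq|I|\leq q$.
For an integer polynomial $F$ in these variables, its weight is its weighted degree, and $F(\lambda)$ denotes its value at $\xi_I=\mu_\lambda(I)$.

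We call $(g,\rho)$ a {\em positive pair} if all the $g_i$ and all the conjugators $h$ in $\rho$ are given as words in $\alpha_1,\ldots,\alpha_n$ without inverses, and all the exponents $e$ in $\rho$ are positive.
Its {\em size} is the sum of the lengths of these words and of these exponents.
There are finitely many positive pairs of each size.

\begin{definition}\label{def-delta}
Let $\lambda=\lambda(D,\p)$.
We define $\delta_{(D,\p)}(F)$ to be the greatest common divisor of the integers
\[
F(C_gR_\rho\lambda)-F(\lambda),
\]
where $(g,\rho)$ runs over the positive pairs of size less than the weight of $F$.
The greatest common divisor of the empty set is $0$.
\end{definition}

\begin{theorem}\label{th-optimal}
For any based diagram $(D,\p)$ of a welded link $L$ and any $F$,
\[
\delta_{(D,\p)}(F)=\gcd\{F(\lambda')-F(\lambda'')\mid\lambda',\lambda''\in\M_q(L)\}.
\]
Hence the integer $\delta_L(F)=\delta_{(D,\p)}(F)$ and the residue class
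\[
\overline{F}_L=F(\lambda(D,\p))+\delta_L(F)\Z
\]
are invariants of $L$, and of its $\wq$-concordance class.
The class of $F(\lambda(D,\p))$ modulo an integer $d$ is the same for all based diagrams of $L$ if and only if $d$ divides $\delta_L(F)$.
\end{theorem}

We put $\delta_L(I)=\delta_L(\xi_I)$.
It is computed from the positive pairs of size at most $|I|-2$.
For the proof we use Newton's interpolation formula, in the following form.
For $t,k\in\Z^m$ with $k\geq0$, write $\binom{t}{k}=\prod_u\binom{t_u}{k_u}$ and $|k|=\sum_uk_u$.

\begin{lemma}\label{lem-Newton}
Let $P(t)=\sum_kc_k\binom{t}{k}$ be a rational polynomial with integer values on $\Z^m$.
The following three sets of integers have the same greatest common divisor:
\[
\{P(t)-P(0)\mid t\in\Z^m\},\quad\{c_k\mid k\neq0\},\quad\{P(t)-P(0)\mid t\geq0,\ |t|\leq\deg P\}.
\]
\end{lemma}

\begin{proof}
We have $c_k=0$ for $|k|>\deg P$, and $c_k=\sum_{0\leq t\leq k}(-1)^{|k-t|}\binom{k}{t}(P(t)-P(0))$ for $k\neq0$.
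So the second set lies in the ideal generated by the third.
The first lies in the ideal generated by the second, and contains the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-optimal}]
We may assume that $F$ is not constant.
Let $\lambda=\lambda(D,\p)$.
By Theorem~\ref{th-orbit}(1), the first assertion follows once we show that $\delta_{(D,\p)}(F)$ divides $F(C_gR_\rho\lambda)-F(\lambda)$ for an arbitrary pair $(g,\rho)$.

Write the $g_i$ and the conjugators in $\rho$ as products of powers of generators.
Replace all their exponents, and all the exponents of the symbols $r_j$, by independent variables $t_1,\ldots,t_m$.
This gives a family $(g(t),\rho(t))$ which contains $(g,\rho)$.
Put $P(t)=F(C_{g(t)}R_{\rho(t)}\lambda)$, so that $P(0)=F(\lambda)$.

Consider series in $X_1,\ldots,X_n$ with coefficients in $\mathbb{Q}[t]$.
Let $\mathcal{B}$ be the set of those $f$ with $\deg\co{K}{f}\leq|K|$ for all $K$.
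Let $\mathcal{B}'$ be the set of those $f$ with zero constant term and $\deg\co{K}{f}<|K|$ for all nonempty $K$.
Then $\mathcal{B}$ is a ring containing every $(1+X_k)^{\pm t_u}$, and $\mathcal{B}'$ is a two-sided ideal of $\mathcal{B}$ containing every $X_k$.
Since $r_j(\lambda)\in Q_2$, we also have
\[
E(r_j(\lambda))^{t_u}-1=\sum_{k\geq1}\binom{t_u}{k}\bigl(E(r_j(\lambda))-1\bigr)^k\in\mathcal{B}'.
\]
The substitution $X_k\mapsto E(g_k(t))^{-1}X_kE(g_k(t))$ preserves $\mathcal{B}'$, because it only inserts elements of $\mathcal{B}$ into each monomial.
Hence the expansion of each entry of $C_{g(t)}R_{\rho(t)}\lambda$ lies in $1+\mathcal{B}'$.

It follows that each Milnor number of this tuple is a polynomial in $t$ of degree less than its weight.
So $P$ is a polynomial of degree less than the weight of $F$.
For $t\geq0$, the pair $(g(t),\rho(t))$ is positive of size at most $|t|$, after the expressions $h^{-1}r_j^0h$ are omitted.
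By Lemma~\ref{lem-Newton}, $\delta_{(D,\p)}(F)$ divides $P(t)-P(0)$ for every $t\in\Z^m$, as required.

The remaining assertions follow from the first one and Theorems~\ref{th-Col} and~\ref{th-orbit}(2).
\end{proof}

\section{Comparison with Milnor's indeterminacy}\label{sec-simple}
We call a sequence {\em simple} if any two distinct indices are adjacent in it at most once, counting both orders together.
Non-repeated sequences are simple, and so are $1^a2^b3^c$ and $11231$, while $121$ is not.
In this section we evaluate $\delta_L(Ji)$ for simple $J$ and arbitrary $i$.

Let $J=j_1\ldots j_s$ with $s<q$, and put $j_0=j_{s+1}=i$.
Here we also allow an auxiliary index $i=0$, with the convention $g_0=1$.
For a nonempty subset $S\subset\{1,\ldots,s\}$, let $J_S$ be the corresponding subsequence.
A {\em gap} of $S$ is a factor $U=j_u\ldots j_v$ given by a maximal interval in $\{1,\ldots,s\}\setminus S$.
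Its {\em neighbors} are $j_{u-1}$ and $j_{v+1}$, and we use the same word for any factor at a given position.
A gap $U$ is {\em active} if its neighbors are distinct and one of them, say $c$, satisfies $c\neq i$ and $U\neq c\ldots c$.
We define two sets of subsequences.
\begin{itemize}
\item $\K(J)$ consists of the $J_S$ such that every gap lying between two elements of $S$ has distinct neighbors.
\item $\K_i(J)$ consists of the $J_S\neq J$ such that every gap of $S$ is active.
\end{itemize}
Note that $\K(J)$ contains $J$ and $\K_i(J)$, and is closed under taking factors.

Given $\lambda=\lambda(D,\p)$, we write $\mu=\mu_\lambda$ and $\kappa_j(K)=\co{K}{X_jE(\lambda_j)-E(\lambda_j)X_j}$.
This is zero if $|K|=1$.
For $t\geq2$,
\[
\kappa_j(k_1\ldots k_t)=[k_1=j]\,\mu(k_2\ldots k_tk_1)-[k_t=j]\,\mu(k_1\ldots k_t),
\]
where a bracket is $1$ if the equality in it holds and $0$ otherwise.

\begin{definition}
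We define $\Delta^*_{(D,\p)}(Ji)$ to be the greatest common divisor of the numbers $\mu(Ki)$ with $K\in\K_i(J)$ and the numbers $\kappa_j(K)$ with $K\in\K(J)$ and $1\leq j\leq n$.
\end{definition}

\begin{theorem}\label{th-simple}
Let $(D,\p)$ be a based diagram of a welded link $L$.
\begin{enumerate}
\item For any sequence $I$, $\Delta_{(D,\p)}(I)$ divides $\Delta^*_{(D,\p)}(I)$, and $\Delta^*_{(D,\p)}(I)$ divides $\delta_L(I)$.
\item If $J$ is simple, then $\delta_L(Ji)=\Delta^*_{(D,\p)}(Ji)$ for any $1\leq i\leq n$.
\end{enumerate}
\end{theorem}

By (1), the residue class of Theorem~\ref{th-optimal} reduces to $\omu_L(I)$ modulo $\Delta(I)$.

The series $E(\phi_g(x))$ is obtained from $E(x)$ by substituting $E(g_k)^{-1}X_kE(g_k)$ for $X_k$.
So if $g_i=1$, then
\begin{equation}\label{eq-gaps}
\co{J}{\phi_g(x)}=\sum_{S\neq\emptyset}\co{J_S}{x}\prod_{U}\co{U}{g_ag_b^{-1}},
\end{equation}
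where $U$ runs over the gaps of $S$, and $a$ and $b$ are the left and right neighbors of $U$.
We will show that the terms of this sum are independent when $J$ is simple.
Note that a non-constant factor of a simple sequence occurs at only one position.

\begin{lemma}\label{lem-dual}
Let $U$ be a non-constant factor of a simple sequence $J$.
There is $z_U\in Q_{|U|}$ such that $\co{U}{z_U}=1$, and $\co{U'}{z_U}=0$ for all other factors $U'$ of $J$ of length $|U|$.
\end{lemma}

\begin{proof}
We use induction on $|U|$ and, for a fixed length, on the position of $U$ from the left.
Coefficients of commutators are computed by~\eqref{eq-basic}.
Put $z_k=\alpha_k$ for an index $k$.

If $U=j^ek$, write $U=jW$.
Since $Wj$ is not a factor of $J$, we can take $z_U=[\alpha_j,z_W]$.
Otherwise $U=Wk$ with $W$ non-constant.
On factors of length $|U|$, the coefficients of $[z_W,\alpha_k]$ are $1$ at $U$, $-1$ at $kW$ if this is a factor, and $0$ elsewhere.
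If $kW$ is not a factor, we take $z_U=[z_W,\alpha_k]$.
If it is, then it lies one step to the left of $U$, and we take $z_U=[z_W,\alpha_k]z_{kW}$.
\end{proof}

\begin{lemma}\label{lem-conj}
For $x\in Q$ and $0\leq i\leq n$, put
\[
d=\gcd\{\co{J}{\phi_g(x)}-\co{J}{x}\mid g\in Q^n,\ g_i=1\},\quad
d'=\gcd\{\co{K}{x}\mid K\in\K_i(J)\}.
\]
Then $d'$ divides $d$.
If $J$ is simple, then $d=d'$.
\end{lemma}

\begin{proof}
Multiplying $g_k$ on the left by a power of $\alpha_k$ does not change $\phi_g$.
So we consider only those $g$ with $\co{k}{g_k}=0$ for all $k$.
If a gap $U$ is not active, then either its neighbors are equal, or they are $i$ and $c$ with $U=c\ldots c$.
In both cases $\co{U}{g_ag_b^{-1}}=0$.
Hence $d'$ divides $d$ by~\eqref{eq-gaps}.

Let $J$ be simple.
For a run $B=k\ldots k$ with neighbors $a$ and $b$, put $u_B=\co{k}{g_a}$ and $v_B=-\co{k}{g_b}$.
Each of these is zero if the neighbor concerned is $i$, and we call it {\em free} otherwise.
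For a non-constant factor $U$ with neighbors $a\neq b$, put $y_U=\co{U}{g_ag_b^{-1}}$.

The free $u_B,v_B$ and the $y_U$ can be given arbitrary integer values.
Indeed, since $J$ is simple, the free $u_B$ and $v_B$ are, up to sign, exponent sums $\co{k}{g_c}$ for distinct pairs $(k,c)$ with $c\notin\{k,i\}$.
We prescribe them first.
We then adjust the $y_U$ in order of increasing length, multiplying $g_c$ by a power of $z_U$ for a neighbor $c\neq i$ of $U$.
By Lemma~\ref{lem-dual}, this does not disturb the values already prescribed.

Now let $S$ be a proper subset whose gaps are all active.
In~\eqref{eq-gaps}, a non-constant gap $U$ contributes $y_U$.
A constant gap of length $e$ is a proper initial part, a proper final part or the whole of a run $B$.
Accordingly it contributes
\[
\binom{u_B}{e},\qquad\binom{v_B}{e}\qquad\text{or}\qquad
\binom{u_B+v_B}{e}=\sum_{e'+e''=e}\binom{u_B}{e'}\binom{v_B}{e''},
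\]
and this is a nonzero polynomial in the free variables because the gap is active.
Thus the product over the gaps of $S$ is a nonempty sum of distinct non-constant elements
\[
\prod_Uy_U\prod_B\binom{u_B}{e'_B}\binom{v_B}{e''_B}
\]
of the binomial basis.
Such an element determines $S$: the complement of $S$ consists of the factors $U$ which appear, together with the first $e'_B$ and the last $e''_B$ positions of each run $B$.
So different subsets $S$ contribute different basis elements, and $d=d'$ by Lemma~\ref{lem-Newton}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-simple}]
Let $I=Ji$ and $\lambda=\lambda(D,\p)$.
For an integer $d$, let $\mathcal{D}_d$ be the set of series $f$ with zero constant term such that $d$ divides $\co{K}{f}$ for all $K\in\K(J)$.
It is a two-sided ideal, since $\K(J)$ is closed under taking factors.
By~\eqref{eq-relator},
\begin{equation}\label{eq-ideal}
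E(N(\lambda))\subset1+\mathcal{D}_d
\iff d\text{ divides }\kappa_j(K)\text{ for all $j$ and all }K\in\K(J).
\end{equation}

(1)~Every Milnor number in the definition of $\Delta^*$ also occurs in that of $\Delta$.
This gives the first assertion.
Let $d=\Delta^*_{(D,\p)}(Ji)$ and $\sigma\in N(\lambda)$.
By~\eqref{eq-ideal}, $\co{K}{\lambda_i\sigma}\equiv\mu(Ki)\pmod d$ for all $K\in\K(J)$.
Lemma~\ref{lem-conj} then gives $\co{J}{\phi_g(\lambda_i\sigma)}\equiv\mu(Ji)\pmod d$ whenever $g_i=1$.
So $d$ divides $\delta_L(Ji)$ by~\eqref{eq-values}.

(2)~Let $d=\delta_L(Ji)$; all congruences below are modulo $d$.
By~\eqref{eq-values} and Lemma~\ref{lem-conj}, for any $\nu\in\M_q(L)$ and $\sigma\in N(\nu)$ we have
\begin{equation}\label{eq-known}
\co{J}{\nu_i\sigma}\equiv\co{J}{\nu_i},\qquad
\co{K}{\nu_i\sigma}\equiv0\equiv\co{K}{\nu_i}\quad(K\in\K_i(J)).
\end{equation}
In particular $d$ divides $\mu(Ki)$ for $K\in\K_i(J)$.
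For the numbers $\kappa_j(K)$ we use a claim, which is proved below.

\begin{claim}\label{claim-factor}
For any $\nu\in\M_q(L)$, $\sigma\in N(\nu)$ and any factor $U$ of $J$, we have $\co{U}{\sigma}\equiv0$.
\end{claim}

Let $\sigma\in N(\lambda)$.
The claim for $\nu=C_g\lambda$ and Lemma~\ref{lem-N} give $\co{U}{\phi_g(\sigma)}\equiv0$ for all $g\in Q^n$.
Since $U$ is simple, Lemma~\ref{lem-conj} with the auxiliary index $0$ shows that $\co{K}{\sigma}\equiv0$ for $K\in\K_0(U)\cup\{U\}$.
Every $J_S\in\K(J)$ is of this form, with $U$ the factor from $\min S$ to $\max S$.
Hence $E(\sigma)\in1+\mathcal{D}_d$.
By~\eqref{eq-ideal}, $d$ divides $\Delta^*_{(D,\p)}(Ji)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim-factor}]
Suppose that the claim fails for $\nu$.
For each $\sigma\in N(\nu)$ which violates it, consider the least length $\ell$ of a factor $U$ with $\co{U}{\sigma}\not\equiv0$.
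Choose $\sigma$ for which $\ell$ is largest.
Put $U_a=j_{a+1}\ldots j_{a+\ell}$ and $c_a=\co{U_a}{\sigma}$ for $0\leq a\leq s-\ell$.

By~\eqref{eq-basic}, the coefficients of $[\sigma,\alpha_k]\in N(\nu)$ on factors of length $\leq\ell$ are congruent to $0$.
By the choice of $\sigma$, the same holds in length $\ell+1$.
That is,
\[
[j_{a+\ell+1}=k]\,c_a\equiv[j_{a+1}=k]\,c_{a+1}\qquad(0\leq a<s-\ell,\ 1\leq k\leq n).
\]
Summing over $k$ gives $c_a\equiv c_{a+1}$, so no $c_a$ is congruent to $0$.
It follows that $j_{a+1}=j_{a+\ell+1}$ for $0\leq a<s-\ell$.
Moreover $\co{U_a}{\nu_i\sigma}-\co{U_a}{\nu_i}\equiv c_a\not\equiv0$.
By~\eqref{eq-known}, we have $\ell<s$, and no $U_a$ belongs to $\K_i(J)$.

The initial and final factors of $J$ of length $s-\ell$ coincide, so they are a constant sequence $k^{s-\ell}$.
The sequence $J$ itself is not constant, by~\eqref{eq-basic} and $\sigma\in Q_2$.
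Since $J$ is simple, the index following the first run differs from the index preceding the last run.
So one of these two indices is not $i$.
The $s-\ell$ entries of that run next to this index form an active gap, and deleting them leaves $U_{s-\ell}$ or $U_0$.
This is a contradiction.
\end{proof}

\begin{corollary}\label{cor-nonrepeated}
Let $I=Ji$ be non-repeated.
Then $\delta_L(I)$ is the greatest common divisor of the numbers $\mu(I')$ for the proper subsequences $I'$ of $I$ and the numbers $\mu(k_2\ldots k_tk_1)$ for the subsequences $k_1\ldots k_t$ of $J$, all of length at least two.
If $L$ is classical, then $\delta_L(I)=\Delta(I)$.
\end{corollary}

\begin{proof}
Every gap is active, so the first assertion is Theorem~\ref{th-simple}(2).
For a classical link, a cyclic permutation of $I'$ changes $\mu(I')$ by a multiple of $\Delta(I')$~\cite[Theorem~6]{M57}.
By induction on the length, $\delta_L(I)$ divides the Milnor numbers of all cyclic permutations of proper subsequences of $I$.
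\end{proof}

\begin{example}
Let $L_m=L(\alpha_3,1,[\alpha_1,\alpha_2]^m)$ for $m\in\Z$.
Since $\mu(31)=1$, we have $\Delta(I)=1$ whenever $I$ contains all three indices.
The Milnor numbers of the other sequences do not depend on $m$.
So all the $L_m$ have the same $\omu$-invariants, of every length.
However, $\delta_{L_m}(123)=0$ and $\mu(123)=m$.
\end{example}

\begin{example}
Consider the $4$-component classical link $L=L^{\mathrm{cl}}(x)$ with
\[
x=[\alpha_1,[\alpha_1,\alpha_2]]\,[[\alpha_1,\alpha_3],[\alpha_1,\alpha_2]]^m.
\]
Since $\mu(1124)=1$, we have $\Delta(13124)=1$.
The only nonempty proper subsequence $K$ of $1312$ with $\mu(K4)\neq0$ is $112$, and it is not in $\K_4(1312)$.
All Milnor numbers without the index $4$ vanish.
Hence $\delta_L(13124)=0$ by Theorem~\ref{th-simple}(1), and the integer $\mu(13124)=m$ is a concordance invariant of $L$.
\end{example}

One might hope that $\delta_L(I)$ is always a greatest common divisor of linear expressions, as $\Delta$ and $\Delta^*$ are.
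This is false, so the products of Milnor numbers which arise in Definition~\ref{def-delta} cannot be avoided.

\begin{proposition}\label{prop-nonlinear}
There is no family of integer linear combinations of Milnor numbers whose greatest common divisor is $\delta_L(123214)$ for every based diagram of every $4$-component welded link $L$.
\end{proposition}

\begin{proof}
Put $J=12321$ and $z=[\alpha_3,[\alpha_2,\alpha_1]]$, and consider
\[
L_1=L(1,1,1,\alpha_1),\qquad L_2=L(1,z,1,1),\qquad L_3=L(1,z,1,\alpha_1).
\]
For their defining diagrams, each Milnor number of $L_3$ is the sum of those of $L_1$ and $L_2$.
So it suffices to show that $\delta(J4)$ is even for $L_1$ and $L_2$, and odd for $L_3$.
We use~\eqref{eq-values}.

For $L_1$, the group $N(\lambda)$ lies in the normal closure of $\alpha_4$.
So every value has the form $\co{J}{h^{-1}\alpha_1h}=\co{2321}{h}+\co{1232}{h^{-1}}$.
Modulo the ideal generated by the $X_k^2$, the anti-automorphism $X_k\mapsto-X_k$ sends $E(h)$ to $E(h^{-1})$.
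Hence the two terms are equal, and every value is even.

For $y\in Q$, let $y_k$ be its coefficient on the initial factor of $J$ of length $k$.
Multiplying $y$ on the right by $\alpha_1$, $\alpha_2$, $\alpha_3$ or $\alpha_4$ changes
\[
y_5+y_1y_4+(y_2+1)y_3
\]
by $2y_4$, $2y_1y_3$, $y_2(y_2+1)$ or $0$, respectively.
So this integer is always even.
In particular $\co{J}{y}$ is even for $y\in Q_4$.
For $L_2$ we have $N(\lambda)\subset Q_4$, so every value is even.

For $L_3$, put $r=r_2(\lambda)\in Q_4$.
Then $\co{2321}{r}=\co{321}{z}=1$.
The value $\co{J}{\alpha_1}$ is $0$, while the value $\co{J}{\alpha_1r}=\co{J}{r}+1$ is odd.
\end{proof}

\section{Milnor numbers and $\wq$-concordance}\label{sec-complete}
Let $q\geq3$.
Let $\I$ be either the set of all sequences $I$ with $2\leq|I|\leq q$, or the set of the non-repeated ones among them.
We write $\Z[\I]=\Z[\xi_I\mid I\in\I]$.
Let $V_L\subset\Z^{\I}$ be the set of the vectors $(\mu_{(D,\p)}(I))_{I\in\I}$ for all based diagrams of $L$.

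\begin{theorem}\label{th-complete}
A vector $\xi\in\Z^{\I}$ belongs to $V_L$ if and only if $F(\xi)\in\overline{F}_L$ for every $F\in\Z[\I]$ of degree at most $2^{q-3}$.
Moreover, $V_L=\Psi(\Z^m)$ for some polynomial map $\Psi$ with rational coefficients.
\end{theorem}

Here the degree is the ordinary total degree.
We call a map $\gamma:\Z^{\I}\to\Z^{\I}$ {\em triangular} if each $\xi_I\circ\gamma-\xi_I$ is an element of $\Z[\I]$ of smaller weight than $\xi_I$.
Then the operator $\partial_\gamma F=F\circ\gamma-F$ lowers the weight of every polynomial and kills constants.
So $1+\partial_\gamma$ has the inverse $\sum_k(-\partial_\gamma)^k$, and the triangular maps form a group.

\begin{lemma}\label{lem-triangular}
Each $C_g$ and each $R_\rho$ acts on the vectors $(\mu_\lambda(I))_{I\in\I}$, $\lambda\in Q^n$, by a triangular map which does not depend on $\lambda$.
\end{lemma}

\begin{proof}
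For $C_g$, this follows from~\eqref{eq-gaps} applied to $(g_jg_i^{-1})_j$.
By~\eqref{eq-relator}, $\co{K}{r_j(\lambda)}$ is an integer polynomial of weight less than $|K|$ in numbers $\mu_\lambda(K'j)$, where $K'$ is a factor of $K$ avoiding some occurrence of $j$ in $K$.
If $K$ is non-repeated, then so is $K'j$.
Now $E(\lambda_i\rho_i(\lambda))-E(\lambda_i)$ is $E(\lambda_i)$ times a non-commutative integer polynomial in the $X_k$ and the $E(r_j(\lambda))-1$, each term of which contains one of the latter.
This proves the assertion for $R_\rho$.
\end{proof}

The proof of the theorem starts from a chain of stabilizers, a standard tool for nilpotent actions (cf.~\cite{Di,HL}).
We use it to parametrize $V_L$, and then invert the parametrization with control on the degree.

\begin{proof}[Proof of Theorem~\ref{th-complete}]
The ``only if'' part is Theorem~\ref{th-optimal}.
Let $\Gamma$ be the group of triangular maps $\gamma$ with $\gamma V_L=V_L$.
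It is transitive on $V_L$ by Theorem~\ref{th-orbit}, Proposition~\ref{prop-realize} and Lemma~\ref{lem-triangular}.
Fix $v\in V_L$, and write $\xi_{[b]}$ for the part of weight $b$ of a vector $\xi$.
For $2\leq b\leq q$, consider the subgroup
\[
\Gamma^{b}=\{\gamma\in\Gamma\mid(\gamma v)_{[a]}=v_{[a]}\text{ for all }a<b\}.
\]
The coordinates of weight one are constant on $V_L$, so $\Gamma^2=\Gamma$.
The group $\Gamma^q$ fixes $v$.

For $b<q$ and $\gamma'\in\Gamma^b$, put $\theta_b(\gamma')=(\gamma'v)_{[b]}-v_{[b]}$.
By triangularity,
\begin{equation}\label{eq-theta}
(\gamma\gamma'v)_{[b]}=(\gamma v)_{[b]}+\theta_b(\gamma')\qquad(\gamma\in\Gamma,\ \gamma'\in\Gamma^b).
\end{equation}
So $\theta_b$ is a homomorphism from $\Gamma^b$ to a free abelian group of finite rank, with kernel $\Gamma^{b+1}$.
Choose elements of $\Gamma^b$ which map to a basis of the image, and say that they have {\em level} $b$.
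List all of them as $\gamma_1,\ldots,\gamma_m$ in order of non-decreasing level.
Every element of $\Gamma$ lies in some coset $\gamma_1^{t_1}\cdots\gamma_m^{t_m}\Gamma^q$.
Hence $V_L=\Psi(\Z^m)$, where $\Psi(t)=\gamma_1^{t_1}\cdots\gamma_m^{t_m}v$.

Expanding the operators $(1+\partial_{\gamma_u})^{t_u}$ gives
\begin{equation}\label{eq-Psi}
\xi_I(\Psi(t))=\sum_{k\geq0}\binom{t}{k}\bigl(\partial_{\gamma_m}^{k_m}\cdots\partial_{\gamma_1}^{k_1}\xi_I\bigr)(v).
\end{equation}
The sum is finite, so $\Psi$ is a polynomial map.
Let $b$ be the weight of $\xi_I$.
For $k\neq0$, let $u$ be the last index with $k_u\neq0$, and let $a$ be the level of $\gamma_u$.
The coefficient of $\binom{t}{k}$ is $F(\gamma_uv)-F(v)$ for some $F$ of weight at most $b-|k|+1$.
Therefore it vanishes unless
\begin{equation}\label{eq-degree}
|k|\leq b-a+1.
\end{equation}

Let $t_{[b]}$ be the part of $t$ of level $b$.
By~\eqref{eq-theta},
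\[
\Psi(t)_{[b]}=B_bt_{[b]}+P_b(t_{[2]},\ldots,t_{[b-1]}),
\]
where $B_b$ is a matrix with linearly independent columns and $P_b$ is a polynomial map.
Take a rational left inverse $B'_b$ of $B_b$, and define a polynomial map $T$ inductively by
\[
T_{[b]}(\xi)=B'_b\bigl(\xi_{[b]}-P_b(T_{[2]}(\xi),\ldots,T_{[b-1]}(\xi))\bigr).
\]
Then $T(\Psi(t))=t$.
We claim that $\deg T_{[b]}\leq2^{b-2}$.
This is clear for $b=2$.
Assume it in levels up to $a$.
By~\eqref{eq-degree}, substituting $T$ in a term of~\eqref{eq-Psi} whose highest level is $a$ gives degree at most $(b-a+1)2^{a-2}\leq2^{b-2}$.
This proves the claim by induction.
As $b\leq q-1$, it also shows that both $T$ and $\Psi\circ T$ have degree at most $2^{q-3}$.

Suppose now that $\xi$ satisfies the congruences in the theorem.
Let $f$ be a coordinate of $T$, and choose $d>0$ such that $F=df$ has integer coefficients.
All values of $F$ on $V_L$ are multiples of $d$.
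By Theorem~\ref{th-optimal} we have $\overline{F}_L\subset d\Z$, and hence $f(\xi)\in\Z$.
Similarly, an integral multiple $F$ of a coordinate of $\Psi\circ T-\mathrm{id}$ vanishes on $V_L$, so $\overline{F}_L=\{0\}$ and $F(\xi)=0$.
Therefore $\xi=\Psi(T(\xi))\in\Psi(\Z^m)=V_L$.
\end{proof}

\begin{corollary}\label{cor-classification}
Let $L$ and $L'$ be $n$-component welded links.
\begin{enumerate}
\item For $q\geq3$, they are $\wq$-concordant if and only if $\overline{F}_L=\overline{F}_{L'}$ for all polynomials $F$ of degree at most $2^{q-3}$ in the Milnor numbers of length at most $q$.
\item For $n\geq3$, they are related by self-crossing virtualizations and welded isotopies if and only if $\overline{F}_L=\overline{F}_{L'}$ for all polynomials $F$ of degree at most $2^{n-3}$ in the non-repeated Milnor numbers.
\end{enumerate}
Both conditions are decidable from diagrams of $L$ and $L'$.
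\end{corollary}

\begin{proof}
By Theorems~\ref{th-optimal} and~\ref{th-complete}, each numerical condition says that $V_L=V_{L'}$ for the corresponding $\I$.
By Theorem~\ref{th-orbit}(1) and Lemma~\ref{lem-triangular}, this holds as soon as $V_L$ and $V_{L'}$ meet.
Since $E$ is injective on $Q$, (1) follows from Theorems~\ref{th-Col} and~\ref{th-orbit}(2).
Assertion (2) follows from~\cite[Theorem~7.4]{MWY}.
That theorem says that two based diagrams have the same non-repeated Milnor numbers if and only if they are related by self-crossing virtualizations and welded isotopies in which no base point passes a classical crossing.

For decidability, let $\lambda\in\M_q(L)$ and $\lambda'\in\M_q(L')$ come from the given diagrams.
Let $\mathbf{m}(\lambda)$ be the vector of the values of all monomials of $\Z[\I]$ of degree at most $2^{q-3}$.
Let $\Lambda$ be the lattice spanned by the vectors $\mathbf{m}(C_gR_\rho\lambda)-\mathbf{m}(\lambda)$ for the finitely many positive pairs of size less than $(q-1)2^{q-3}$.
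By Theorems~\ref{th-optimal} and~\ref{th-complete}, $V_L=V_{L'}$ if and only if every integer linear form maps $\mathbf{m}(\lambda')-\mathbf{m}(\lambda)$ into the image of $\Lambda$.
By the Smith normal form, this is equivalent to $\mathbf{m}(\lambda')-\mathbf{m}(\lambda)\in\Lambda$, which can be checked.
\end{proof}

\begin{remark}
For $q=3$ the invariants are linear, like the total triple linking number of~\cite{DNOP}.
For $q=4$, degree two is necessary in Theorem~\ref{th-complete}.
Indeed, let $z=[\alpha_1,[\alpha_3,\alpha_2]]$, $L=L(1,1,1,\alpha_2)$ and $L'=L(1,1,1,\alpha_2z)$.
Conjugate $\lambda_4=\alpha_2$ by $\alpha_1\alpha_3$, $\alpha_1$, $\alpha_3$ and $1$, and add the expansions with signs $+,-,-,+$.
The result is $E(\alpha_2z)-E(\alpha_2)$, so the Milnor numbers of $L'$ satisfy all the linear congruences of $L$.
But $\xi_{1234}-\xi_{124}\xi_{234}$ vanishes on $V_L$, and takes the value $-1$ on the defining diagram of $L'$.
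We do not claim that the bound $2^{q-3}$ is sharp for $q\geq5$.
\end{remark}

\section{Values of a single Milnor number}\label{sec-values}
Theorem~\ref{th-optimal} gives the smallest residue class containing $V_L(I)$.
By Theorem~\ref{th-complete}, the set $V_L(I)$ itself is the image of an integer-valued polynomial.
We end with a result in the opposite direction.

\begin{theorem}\label{th-values}
For any $P\in\Z[t_1,\ldots,t_m]$, there are a sequence $J$ of indices in $\{1,2\}$, a $2$-component welded link $L$ and a $3$-component classical link $L'$ such that
\[
V_L(J2)=V_{L'}(J3)=P(\Z^m).
\]
\end{theorem}

By the negative solution of Hilbert's tenth problem~\cite{Ma}, there is an integer polynomial $P$ for which $P(\Z^m)$ is not recursive.
This gives the following contrast with Corollary~\ref{cor-classification}.

\begin{corollary}
There are a $2$-component welded link $L$ and a sequence $I$ for which no algorithm decides whether a given integer is $\mu_{(D,\p)}(I)$ for some based diagram of $L$.
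\end{corollary}

Let $\mathcal{W}_\ell$ be the set of sequences of length $\ell$ in $\{1,2\}$ of the form $1^a22K'$, where $a$ is larger than the number of entries $1$ in $K'$.

\begin{lemma}\label{lem-prescribe}
Let $\ell<q$.
For any integers $c_K$ $(K\in\mathcal{W}_\ell)$, there is a word $x\in Q_\ell$ in $\alpha_1^{\pm1},\alpha_2^{\pm1}$ with $\co{K}{x}=c_K$ for all $K\in\mathcal{W}_\ell$.
\end{lemma}

\begin{proof}
Brackets of series denote ring commutators.
Put
\[
Y_b=(\operatorname{ad}X_1)^bX_2=\sum_{c=0}^b(-1)^c\binom{b}{c}X_1^{b-c}X_2X_1^c.
\]
For $K=1^a2\,21^{b_1}\,21^{b_2}\cdots21^{b_t}\in\mathcal{W}_\ell$, put $Z_K=[\cdots[[Y_a,Y_{b_1}],Y_{b_2}],\ldots,Y_{b_t}]$.
By~\eqref{eq-basic}, this is the part of degree $\ell$ of the expansion of an iterated commutator in $Q_\ell$.
Coefficients of degree $\ell$ are additive on $Q_\ell$.
So it suffices to show that the matrix $(\co{K'}{Z_K})_{K,K'\in\mathcal{W}_\ell}$ is triangular with diagonal entries $\pm1$.

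Suppose that $K'=1^{a'}2\,21^{b'_1}\cdots21^{b'_t}\in\mathcal{W}_\ell$ occurs in $Z_K$.
It has as many entries $1$ as $K$.
The number $a'$ is more than half of their number, and each $b_u$ is less than half.
So $K'$ can occur only in a product beginning with $Y_a$, and the only such product in $Z_K$ is $Y_aY_{b_1}\cdots Y_{b_t}$.
The first two entries $2$ of $K'$ are adjacent, so $Y_a$ contributes $X_1^aX_2$ and $Y_{b_1}$ contributes $\pm X_2X_1^{b_1}$.
Thus $a'=a$ and $b'_1\geq b_1$.
If $b'_1=b_1$, then $Y_{b_2}$ contributes $\pm X_2X_1^{b_2}$, and so on.
Hence $(b'_1,\ldots,b'_t)\geq(b_1,\ldots,b_t)$ lexicographically, and $\co{K}{Z_K}=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-values}]
We may assume $m\geq1$.
Choose a list $d_1,\ldots,d_k$ of elements of $\{1,\ldots,m\}$ which contains each of them sufficiently often, and write
\[
P=\sum_{T\subset\{1,\ldots,k\}}c_T\prod_{u\in T}t_{d_u}\qquad(c_T\in\Z).
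\]
Put $B_u=1^{d_u+1}22$, $e=\sum_u(d_u+1)$ and
\[
J=1^M\,2^{e+2}\,B_1\,12\,B_2\,12\cdots B_k\,12\,1^e.
\]
Let $s=|J|$ and $q=s+1$.
The number $s-M$ does not depend on $M$, and we choose $M>(s-M)+e$.
Let $J^T$ be obtained from $J$ by replacing $B_u$ with $12$ for each $u\in T$.
The $J^T$ are distinct subsequences of $J$ of length at least $s-e$.

Every subsequence of $J$ of length $\ell\geq s-e$ belongs to $\mathcal{W}_\ell$.
Applying Lemma~\ref{lem-prescribe} for $\ell=s-e,\ldots,s$ in turn and multiplying the results, we find a word $x\in Q_{s-e}$ in $\alpha_1^{\pm1},\alpha_2^{\pm1}$ such that $\co{J^T}{x}=c_T$ for all $T$, and $\co{K}{x}=0$ for all other nonempty subsequences $K$ of $J$.
We take $L=L(1,x)$ with $i=2$, and $L'=L^{\mathrm{cl}}(x)$ with $i=3$.

We first show that in both cases
\begin{equation}\label{eq-invisible}
\co{K}{\lambda_i\sigma}=\co{K}{x}\quad\text{for all $\sigma\in N(\lambda)$ and all subsequences $K$ of $J$}.
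\end{equation}
For $L'$ this holds because $\lambda_3\sigma\equiv x$ modulo the normal closure of $\alpha_3$.
For $L$, put $Z=E(x)-1$.
By~\eqref{eq-relator}, $E(x\sigma)-E(x)$ lies in the two-sided ideal generated by $X_2Z-ZX_2$, and $Z$ has no terms of degree less than $s-e$.
So a monomial of degree $s-f$ can occur in this difference only if $f<e$ and $X_2$ is among its first $e-f$ or its last $e-f$ letters.
But a subsequence of $J$ of length $s-f$ begins and ends with $1^{e-f}$.
This proves~\eqref{eq-invisible}.

Now we apply~\eqref{eq-gaps} to $\lambda_i\sigma$.
By~\eqref{eq-invisible}, only the subsets $S$ with $J_S=J^T$ for some $T$ contribute.
Since $J^T$ and $J$ have the same number of runs, such an $S$ places each run of $J^T$ in the corresponding run of $J$.
So all its gaps lie inside the blocks $B_u$ with $u\in T$, and the choices in different blocks are independent.
With $h=g_1g_2^{-1}$, we obtain
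\[
\co{J}{\phi_g(\lambda_i\sigma)}=\sum_Tc_T\prod_{u\in T}y_{d_u}(h)=P(y_1(h),\ldots,y_m(h)),
\]
where
\[
y_d(h)=\co{1^{d+1}22}{E(h)^{-1}X_1E(h)X_2E(h)^{-1}}\in\Z.
\]
In both cases $h$ is an arbitrary element of $Q$.
For $h\in Q_2$, we have $y_d(h)=\co{1^d2}{h}$ by~\eqref{eq-basic}.
These integers can be prescribed for $d=1,\ldots,m$ in turn, by multiplying $h$ by powers of commutators with leading terms $Y_1,\ldots,Y_m$.
By~\eqref{eq-values}, the set of values is $P(\Z^m)$.
\end{proof}

\end{document}
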